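\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Failure of stabilization and time-periodic solutions in a singular chemotaxis-fluid system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
We consider
\[
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(\frac nc\nabla c),\\
c_t+u\cdot\nabla c=\Delta c-nc,\\
u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi,\qquad\nabla\cdot u=0,
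\end{cases}
\]
with $\kappa\in\{0,1\}$, in smooth bounded planar domains under no-flux and no-slip boundary conditions. Solutions of small mass are known to become spatially homogeneous as $t\to\infty$. We prove that the smallness assumption cannot be removed. For every potential $\phi$ we construct a domain and an open set of initial data whose solutions are global, classical and bounded, but oscillate forever. A fixed local average of $n$ alternates between at most twice the mean density and an arbitrarily large prescribed multiple of it. One of these solutions is periodic in time, up to the exponential decay of $c$.

The fluid is not needed for this effect. For every prescribed mass, the fluid-free Keller--Segel system has such a periodic solution in a suitable domain, although its only stationary density is the constant one and that state is linearly stable.

\medskip\noindent\textbf{Keywords:} chemotaxis, Stokes, singular sensitivity, signal consumption, stabilization, periodic solution

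\noindent\textbf{MSC (2020):} 35B40, 35B10 (primary), 35B25, 35Q92, 92C17
\end{abstract}

\section{Introduction}

Bacteria that feed on a limited supply of nutrient form bands which travel towards regions not yet depleted (\cite{Adler}). Keller and Segel (\cite{KS}) described this by systems of the form
\begin{equation}\label{KS}
n_t=\Delta n-\nabla\cdot\Big(\frac nc\nabla c\Big),\qquad c_t=\Delta c-nc,
\end{equation}
for the cell density $n$ and the nutrient concentration $c$. The factor $\frac1c$ reflects the Weber--Fechner law. Adding transport by a liquid and buoyancy as in \cite{Tuval} gives
\begin{equation}\label{CF}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(\frac nc\nabla c),&x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c=\Delta c-nc,&x\in\Omega,\ t>0,\\
u_t+\kappa(u\cdot\nabla)u+\nabla P=\Delta u+n\nabla\phi,\quad\nabla\cdot u=0,&x\in\Omega,\ t>0,
\end{cases}
\end{equation}
where $\kappa=0$ and $\kappa=1$ correspond to Stokes and Navier--Stokes flow. We impose
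\begin{equation}\label{BC}
\frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0,\quad u=0\quad\text{on }\partial\Omega,\qquad(n,c,u)(\cdot,0)=(n_0,c_0,u_0).
\end{equation}
The container is thus closed, and the mean density $\bar n:=\frac1{|\Omega|}\int_\Omega n$ is conserved. This paper asks whether the motion of the cells must eventually come to rest.

\medskip\noindent\textbf{Stabilization in consumption systems.}
If $\frac nc\nabla c$ is replaced by $n\nabla c$, the answer is positive in planar domains for data of any size (\cite{Win12,Win14,JWZ}). For the fluid-free version of that model, large-data classical solvability has recently been obtained in all dimensions (\cite{SWY}). With the singular sensitivity, the decay of $c$ no longer switches off the taxis, because \eqref{CF} is unchanged when $c$ is multiplied by a constant. The question is then whether
\begin{equation}\label{stab}
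n(\cdot,t)\to\bar n\qquad\text{and}\qquad\frac{\nabla c(\cdot,t)}{c(\cdot,t)}\to0\qquad\text{as }t\to\infty.
\end{equation}
In one dimension, convergence holds for large data (\cite{TWW,LZ}). In two dimensions, global generalized solutions with $c\to0$ exist for arbitrary data (\cite{Win16a,Wang}). Their eventual smoothness and stabilization were proved by Winkler \cite{Win16b} for \eqref{KS}, by Black \cite{Black} for $\kappa=0$ and by Liu \cite{Liu} for $\kappa=1$. All three results assume that $\int_\Omega n_0$ lies below a threshold $m_\star$. Fuest \cite{Fuest} removed the restriction on the mass when the consumption term is $nf(c)$ with $f(0)=f'(0)=0$, which excludes \eqref{CF}. To our knowledge it has remained open whether \eqref{stab} holds for every mass, even without fluid.

\medskip\noindent\textbf{Absence of the usual instabilities.}
Two observations suggest that it should. First, if $n=n(x)>0$ and $c=e^{-\omega t}C(x)$ solve \eqref{KS}, then $n=bC$ for some $b>0$ and $-\Delta C=C(\omega-bC)$. Inspecting the extrema of $C$ shows that $C$ is constant. Second, linearizing the equations for $(n,\ln c)$ about the homogeneous state gives the eigenvalues $-\mu\pm i\sqrt{\bar n\mu}$, where $\mu$ runs through the positive Neumann eigenvalues of $-\Delta$. Hence, whatever the mass and the domain, there are no stationary patterns, and the homogeneous state undergoes neither a Turing nor a Hopf bifurcation.

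\medskip\noindent\textbf{Main results.}
Nevertheless \eqref{stab} can fail, and it can do so for an open set of data. Let $A$ denote the Stokes operator in $L^2_\sigma(\Omega)$.

\begin{theorem}\label{thm1}
Let $\kappa\in\{0,1\}$, $\phi\in C^2(\R^2)$, $K>2$ and $m_0>0$. Then there exist a bounded, doubly connected domain $\Omega\subset\R^2$ with smooth boundary, a nonnegative $\varphi\in C^\infty(\bar\Omega)$ with $\int_\Omega\varphi=1$, and a nonempty open set
\[
\mathcal O\subset C^0(\bar\Omega)\times W^{1,\infty}(\Omega)\times D(A^{3/4})
\]
of data with $n_0>0$ and $c_0>0$ in $\bar\Omega$ and $\int_\Omega n_0<m_0$, such that the following holds.
\begin{enumerate}
\item[(i)] For each $(n_0,c_0,u_0)\in\mathcal O$, the problem \eqref{CF}--\eqref{BC} has a global classical solution with $c>0$ and with $n$ and $u$ bounded in $\Omega\times(0,\infty)$. It satisfies
\begin{equation}\label{osc}
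\liminf_{t\to\infty}\int_\Omega\varphi\,n(\cdot,t)\le2\bar n,\qquad
\limsup_{t\to\infty}\int_\Omega\varphi\,n(\cdot,t)\ge K\bar n,\qquad
\limsup_{t\to\infty}\Big\|\frac{\nabla c(\cdot,t)}{c(\cdot,t)}\Big\|_{L^\infty(\Omega)}>0.
\end{equation}
In particular, $n(\cdot,t)$ has no limit as $t\to\infty$, not even weakly in $L^1(\Omega)$.
\item[(ii)] For at least one of these solutions there are $T>0$ and $\omega>0$ such that
\begin{equation}\label{per}
n(\cdot,t+T)=n(\cdot,t),\quad u(\cdot,t+T)=u(\cdot,t),\quad c(\cdot,t+T)=e^{-\omega T}c(\cdot,t)\qquad\text{for all }t\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

The regularized problems used in \cite{Wang,Black} agree with \eqref{CF} as long as $n$ stays below the truncation level. By uniqueness, the generalized solutions constructed there coincide with ours for these data. So the smallness condition in \cite[Theorem 1.1]{Black} cannot be dropped from the statement on stabilization, and $m_\star$ cannot be chosen independently of $\Omega$. For constant $\phi$ and $u_0=0$, the proof gives the same conclusions for \eqref{KS}. In that setting the mass can even be prescribed.

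\begin{theorem}\label{thm2}
For all $m>0$ and $K>2$ there is a bounded domain $\Omega\subset\R^2$ with smooth boundary in which the Neumann problem for \eqref{KS} has a positive global classical solution with $\int_\Omega n=m$ that satisfies \eqref{per} (with $u=0$) and \eqref{osc} for some $\varphi$ as in Theorem \ref{thm1}.
\end{theorem}

Our domains are thin rings of strongly varying width. We make no claim about convex or simply connected domains, nor about uniqueness or asymptotic stability of the periodic solution.

\medskip\noindent\textbf{The mechanism.}
The ring consists of a reservoir and a main chamber, joined by two routes with one side chamber each. Cells move to whichever large chamber holds more nutrient, deplete it, and move back. This is a weakly damped pendulum. Under a strong nutrient gradient a side chamber stores cells, and it releases them when the gradient relaxes. Storage damps the pendulum while cells leave the main chamber, but drives it while they enter. We choose the two routes so that cells leave mainly through one on which storage is insignificant, while a substantial part returns through one on which it is strong. Above a certain amplitude the net effect is a gain of energy.

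Section \ref{sec:ode} proves this for a system of ordinary differential equations. Section \ref{sec:thin} shows that \eqref{KS} follows this system in suitable domains, and Section \ref{sec:proof} adds the fluid. The use of chambers and channels to produce nontrivial dynamics goes back to Matano \cite{Matano}, Hale and Vegas \cite{HV} and Morita \cite{Morita}; for thin domains see \cite{HR}. The elimination of fast variables and the energy balance over one period follow the classical ideas in \cite{Fenichel} and \cite{Pont}. We prove directly what we need of these reductions.

\medskip\noindent\textbf{Notation.}
We write $z:=-\ln c$, $w:=\frac nc$ and $\cX:=C^0(\bar\Omega)\times W^{1,4}(\Omega)$. The Neumann heat semigroup is $e^{t\Delta}$, the Helmholtz projection is $\mathcal P$, and $\lambda_1>0$ is the first eigenvalue of $A$. A \emph{fluid-free solution} is a solution of the Neumann problem for \eqref{KS}. Finally,
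\[
B(\zeta):=\frac{e^\zeta-1}{\zeta}=\int_0^1e^{s\zeta}\,ds .
\]
We have $B>0$, $B'>0$ and $B(\zeta)=e^\zeta B(-\zeta)$. Since $\ln B$ is convex, $(\ln B)'\ge\frac12$ on $[0,\infty)$.

\section{Local solutions and a conditional regularity estimate}\label{sec:loc}

In this section $\Omega\subset\R^2$ is a fixed smooth bounded domain. In terms of $z$, the problem takes the form
\begin{equation}\label{mild}
\begin{aligned}
n(t)&=e^{t\Delta}n_0+\int_0^te^{(t-s)\Delta}\nabla\cdot(n\nabla z-nu)\,ds,\\
z(t)&=e^{t\Delta}z_0+\int_0^te^{(t-s)\Delta}\big(n-|\nabla z|^2-u\cdot\nabla z\big)\,ds,\\
u(t)&=e^{-tA}u_0+\int_0^te^{-(t-s)A}\mathcal P\big(n\nabla\phi-\kappa(u\cdot\nabla)u\big)\,ds.
\end{aligned}
\end{equation}
We use the embedding $D(A^{3/4})\hookrightarrow L^\infty\cap W^{1,2}$ and the standard estimates (\cite{Henry,Win10,FIWY})
\begin{equation}\label{semi}
\begin{gathered}
\|e^{t\Delta}\nabla\cdot\psi\|_{L^\infty}\le Ct^{-\frac12-\frac1q}\|\psi\|_{L^q}\quad(q>2),\qquad
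\|e^{t\Delta}\psi\|_{W^{1,4}}\le Ct^{-\frac34}\|\psi\|_{L^2},\\
\|A^{3/4}e^{-tA}\psi\|_{L^2}\le Ct^{-\frac34}\|\psi\|_{L^2},
\end{gathered}
\end{equation}
valid on bounded time intervals. They make \eqref{mild} a semilinear problem in $\cX\times D(A^{3/4})$ with integrable kernels. The usual contraction and regularity arguments (\cite[Chapter 3]{Henry}, \cite[Lemma 2.1]{Win12}, \cite[Lemma 2.1]{Black}) give the following.

\begin{lemma}\label{lem:loc}
For $(n_0,z_0,u_0)\in\cX\times D(A^{3/4})$ with $n_0\ge0$, \eqref{mild} has a unique maximal solution in $C^0([0,T_{max});\cX\times D(A^{3/4}))$. It is classical for $t>0$, conserves $\bar n$, and has $n>0$ for $t>0$ unless $n_0\equiv0$. It depends continuously on the data. Bounded sets of data have a common existence time, up to which the solutions are uniformly bounded. A family of solutions that is bounded on $[0,T]$ takes its values at times $t\in[t',T]$, $t'>0$, in a compact set.
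\end{lemma}

\begin{lemma}\label{lem:reg}
Let $M>0$ and $0<t'<T$. There is $C>0$ such that every fluid-free solution with $\|n\|_{L^2(\Omega)}+\|z\|_{L^\infty(\Omega)}\le M$ on $[0,t_1)$, where $t_1\le T$, satisfies $\|(n,z)(t)\|_\cX\le C$ for $t\in[t',t_1)$.
\end{lemma}

\begin{proof}
Put $t_0:=t'/2$. Since $c_t-\Delta c=-nc$ is bounded in $L^2$, \eqref{semi} bounds $c$, and hence $z$, in $W^{1,4}$ on $[t_0,t_1)$. Thus $\|n\nabla z\|_{L^3}\le C\|n\|_{L^{12}}\le C\|n\|_{L^\infty}^{5/6}$, and
\[
\|n(t)\|_{L^\infty}\le C(t-t_0)^{-\frac12}+C\int_{t_0}^t(t-s)^{-\frac56}\|n(s)\|_{L^\infty}^{\frac56}\,ds.
\]
So $Y(t):=\sup_{t_0<s<t}(s-t_0)^{1/2}\|n(s)\|_{L^\infty}$ satisfies $Y\le C+CY^{5/6}$ and is bounded.
\end{proof}

\section{A ring of four chambers}\label{sec:ode}

Consider chambers $1,2,3,4$ in cyclic order, with volumes $V_i>0$. Neighbours $l\sim i$ are joined by a channel of conductance $\gamma_{il}=\gamma_{li}>0$. In Section \ref{sec:thin} we derive from \eqref{KS} the system
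\begin{equation}\label{ODE}
\begin{aligned}
V_i\dot z_i&=V_in_i-\sum_{l\sim i}\gamma_{il}\big(e^{z_i-z_l}-1\big),\\
V_i\dot n_i&=-\sum_{l\sim i}\gamma_{il}\big(n_iB(z_i-z_l)-n_lB(z_l-z_i)\big).
\end{aligned}
\end{equation}
Chamber $1$ is the reservoir, chamber $3$ is the main chamber, and $2$ and $4$ are the side chambers. Let $V_3=\eps^{-2}$, and for $i\in\{2,4\}$ write $\alpha_i:=\gamma_{i3}$ and $\beta_i:=\gamma_{i1}$. Given the conserved quantity $\bar n=\sum V_in_i/\sum V_i$, \eqref{ODE} reduces to an autonomous system for
\begin{equation}\label{U}
U:=(y,v,x_2,n_2,x_4,n_4),\qquad y:=z_3-z_1,\quad v:=\frac{n_3-1}{\eps},\quad x_i:=z_i-z_1.
\end{equation}
As $V_1\to\infty$ and $\bar n\to1$ we have $n_1\to1$ and $\dot z_1\to1$. The vector field then converges in $C^1_{loc}$ to that of
\begin{gather}
\dot y=\eps v-\eps^2\sum_{i=2,4}\alpha_i\big(e^{y-x_i}-1\big),\qquad\dot v=-\eps\sum_{i=2,4}J_{\alpha,i},\label{slow}\\
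\dot x=n-1-\frac GV,\qquad\dot n=\frac{J_\alpha-J_\beta}{V}.\label{fast}
\end{gather}
There is one copy of \eqref{fast} for each side chamber, whose index we suppress, and
\begin{gather*}
G:=\alpha(e^{x-y}-1)+\beta(e^x-1),\\
J_\alpha:=\alpha\big(n_3B(y-x)-nB(x-y)\big),\qquad J_\beta:=\beta\big(nB(x)-B(-x)\big).
\end{gather*}

\subsection{A side chamber at equilibrium}

For $n_3=1$ and $n>0$ we introduce the positive quantities
\begin{align*}
p_\alpha&:=-\partial_xJ_\alpha=\alpha\big(B'(y-x)+nB'(x-y)\big),&q_\alpha&:=-\partial_nJ_\alpha=\alpha B(x-y),\\
p_\beta&:=\partial_xJ_\beta=\beta\big(nB'(x)+B'(-x)\big),&q_\beta&:=\partial_nJ_\beta=\beta B(x),
\end{align*}
together with
\[
k_\alpha:=p_\alpha+q_\alpha\frac{G_x}V,\qquad k_\beta:=p_\beta+q_\beta\frac{G_x}V,\qquad\theta:=\frac{k_\alpha}{k_\alpha+k_\beta}\in(0,1).
\]

\begin{lemma}\label{lem:eq}
For $n_3=1$ and each $y\in\R$, \eqref{fast} has exactly one equilibrium $(X(y),N(y))$. It depends smoothly on $y$, and the eigenvalues of its linearization have negative real parts. Moreover $N>0$, $X(0)=0$, $N(0)=1$ and $0<X'<1$. The common value $J(y)$ of $J_\alpha$ and $J_\beta$ at the equilibrium has the sign of $y$.
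\end{lemma}

\begin{proof}
The condition $\dot x=0$ gives $n$ as a strictly increasing function of $x$ that tends to $\infty$ as $x\to\infty$. The condition $\dot n=0$ gives
\[
n=\frac{\alpha B(y-x)+\beta B(-x)}{\alpha B(x-y)+\beta B(x)},
\]
which decreases strictly from $\infty$ to $0$. So there is exactly one equilibrium, and $N>0$. The linearization
\[
\frac1V\begin{pmatrix}-G_x&V\\-p_\alpha-p_\beta&-q_\alpha-q_\beta\end{pmatrix}
\]
has negative trace and positive determinant. Differentiating the equilibrium conditions gives
\begin{align*}
(k_\alpha+k_\beta)X'&=p_\alpha+(q_\alpha+q_\beta)\alpha e^{X-y}/V>0,\\
(k_\alpha+k_\beta)(1-X')&=p_\beta+(q_\alpha+q_\beta)\beta e^{X}/V>0.
\end{align*}
Finally, $J=q_\alpha(e^{y-X}-N)=q_\beta(N-e^{-X})$, so $(q_\alpha^{-1}+q_\beta^{-1})J=e^{-X}(e^y-1)$.
\end{proof}

From now on $p$, $q$, $k$ and $\theta$ are evaluated at the equilibrium. If $\dot y\approx\eps v$ and $n_3=1+\eps v$, the side chamber deviates from its equilibrium by approximately $\eps v(X^*,N^*)$, where $(X^*,N^*)$ is defined by
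\begin{equation}\label{lag}
N^*-\frac{G_x}VX^*=X',\qquad\alpha B(y-X)-(p_\alpha+p_\beta)X^*-(q_\alpha+q_\beta)N^*=VN'.
\end{equation}
The corresponding correction of $J_\alpha$ is $\eps vJ^*$ with $J^*:=\alpha B(y-X)-p_\alpha X^*-q_\alpha N^*$. Solving \eqref{lag}, we find
\begin{equation}\label{D}
D:=J^*+\big(\alpha e^{y-X}\big)'=(1-\theta)\big(\alpha B(y-X)-q_\alpha X'\big)+\theta q_\beta X'+\theta VN'+\big(\alpha e^{y-X}\big)'.
\end{equation}
The term $\theta VN'$ is the storage effect described in the introduction. Restoring the indices, we define
\[
\Psi(y):=\int_0^y(J_2+J_4),\qquad\cM(E):=-\int_\R\big(D_2(y)+D_4(y)\big)\big(E-\Psi(y)\big)_+^{1/2}\,dy,
\]
the latter for those $E>0$ for which $\{\Psi\le E\}$ is bounded. We will see that $\cM(E)$ measures the energy gained during one oscillation of energy $E$.

\subsection{Parameters that produce a gain of energy}

For $\lambda\ge1$ and large $L$ we choose
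\begin{equation}\label{par}
\alpha_2=\beta_4=\frac1{B(\sqrt L)},\qquad\beta_2=\alpha_4=\frac1{B(L-\sqrt L)},\qquad V_2=\frac L\lambda,\qquad V_4=L.
\end{equation}
We call the channels with conductance $1/B(L-\sqrt L)$ \emph{long}. For $\omega\ge0$ and $s\in\R$, let $g_\omega(s)$ be the positive solution of $g^2(1+\omega g)=e^s$, and put
\[
f_\omega:=g_\omega(1+\omega g_\omega)=\frac{e^s}{g_\omega},\qquad
\Psi_+(s):=\int_{-\infty}^s(f_\lambda+f_0),\qquad\Psi_-(s):=\int_{-\infty}^s(f_1+f_0).
\]
Then
\begin{equation}\label{fg}
g_\omega\le f_0=e^{s/2}\le f_\omega,\qquad g_\omega'>0,\qquad f_\omega'\ge\tfrac12f_\omega,\qquad f_\omega\ge\omega^{1/3}e^{2s/3}.
\end{equation}

\begin{lemma}\label{lem:lim}
Fix $\lambda\ge1$ and let $L\to\infty$. Then, locally uniformly in $s$,
\[
\Psi(\pm(L+s))\to\Psi_\pm(s),\qquad N_2(L+s)\to1+\lambda g_\lambda(s).
\]
Moreover, for each $E>0$,
\[
\frac{\cM(E)}L\to\mathcal G(E):=\int_\R\theta_-g_1'\,(E-\Psi_-)_+^{1/2}\,ds-\int_\R\big(\theta_+g_\lambda'+f_0'\big)(E-\Psi_+)_+^{1/2}\,ds,
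\]
where $\theta_-:=\frac{1+2g_1}{2+3g_1}\in[\frac12,1)$ and $\theta_+:=\frac{1+\lambda g_\lambda}{2+3\lambda g_\lambda}\in(0,\frac12]$.
\end{lemma}

\begin{proof}
Consider one side chamber and write $|y|=L+s$. As $0<X'<1$, the drops $|y-X|$ and $|X|$ along its two channels increase with $|y|$ and add up to $|y|$. Cells enter the side chamber through the $\alpha$-channel if $y>0$, and through the $\beta$-channel if $y<0$. We label the entry channel by $\mathrm u$ (upstream) and the other by $\mathrm d$ (downstream). For $e\in\{\mathrm u,\mathrm d\}$ we write the conductance as $\gamma_e=1/B(\ell_e)$ and the drop as $\zeta_e=\ell_e+\sigma_e$. Then $\sigma_{\mathrm u}+\sigma_{\mathrm d}=s$, and for either sign of $y$ the equilibrium conditions read
\begin{equation}\label{ud}
\begin{gathered}
V(N-1)=\gamma_{\mathrm d}\big(e^{\zeta_{\mathrm d}}-1\big)-\gamma_{\mathrm u}\big(1-e^{-\zeta_{\mathrm u}}\big),\\
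|J|=\gamma_{\mathrm u}\big(B(\zeta_{\mathrm u})-NB(-\zeta_{\mathrm u})\big)=\gamma_{\mathrm d}\big(NB(\zeta_{\mathrm d})-B(-\zeta_{\mathrm d})\big).
\end{gathered}
\end{equation}

\emph{Step 1: bounded $s$.} As $\ell\to\infty$, we have in $C^1_{loc}$ with respect to $\sigma$
\[
\frac{B(\ell+\sigma)}{B(\ell)}\to e^\sigma,\qquad\frac{B(-\ell-\sigma)}{B(\ell)}\to0,\qquad\frac{e^{\ell+\sigma}}{\ell B(\ell)}\to e^\sigma.
\]
So \eqref{ud} converges to the system $N=1+\omega e^{\sigma_{\mathrm d}}$, $e^{\sigma_{\mathrm u}}=Ne^{\sigma_{\mathrm d}}$, where $\omega=L/V$ if the downstream channel is long and $\omega=0$ otherwise. This system has a unique solution, which is nondegenerate. By the implicit function theorem and the uniqueness in Lemma \ref{lem:eq},
\[
e^{\sigma_{\mathrm d}}\to g_\omega,\qquad e^{\sigma_{\mathrm u}}\to f_\omega,\qquad N\to1+\omega g_\omega,\qquad|J|\to f_\omega
\]
in $C^1_{loc}$ with respect to $s$. Also $G_x/V\to\omega g_\omega$, and hence $k_{\mathrm u}\to g_\omega(1+\omega g_\omega)$ and $k_{\mathrm d}\to g_\omega(1+2\omega g_\omega)$.

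The first two terms on the right of \eqref{D} remain bounded. The last term, divided by $L$, tends to $f_\omega'$ if $y>0$ and the $\alpha$-channel is long, and to $0$ otherwise. Since $\frac d{dy}=\pm\frac d{ds}$ for $\pm y>0$, we obtain these locally uniform limits:
\[
\begin{array}{l|c|c|c}
&\omega&\lim|J|&\lim D/L\\\hline
\text{chamber }2,\ y>0&\lambda&f_\lambda&\theta_+g_\lambda'\\
\text{chamber }2,\ y<0&0&f_0&0\\
\text{chamber }4,\ y>0&0&f_0&f_0'\\
\text{chamber }4,\ y<0&1&f_1&-\theta_-g_1'
\end{array}
\]

\emph{Step 2: the range $-L\le s\le0$.} By \eqref{ud}, $N\le1+\gamma_{\mathrm d}e^{\zeta_{\mathrm d}}/V$. The right-hand side increases with $s$, so Step 1 gives $N\le C$ for $s\le0$, with $C$ independent of $L$. At least one of $\sigma_{\mathrm u},\sigma_{\mathrm d}$ is at most $s/2$. Using $(\ln B)'\ge\frac12$, we conclude that
\[
|J|\le\min\{\gamma_{\mathrm u}B(\zeta_{\mathrm u}),\,N\gamma_{\mathrm d}B(\zeta_{\mathrm d})\}\le Ce^{s/4}.
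\]
Dominated convergence now gives the assertion on $\Psi$. Next, \eqref{D} and \eqref{ud} imply
\[
|D|\le2\sum_e\gamma_eB(\zeta_e)+2\sum_e\gamma_ee^{\zeta_e}|\zeta_e'|.
\]
The first sum increases with $|y|$, and the second can be integrated explicitly. By Step 1, for fixed $s\le0$,
\[
\limsup_{L\to\infty}\frac1L\int_{\{0<\pm y<L+s\}}|D|\,dy\le4\big(f_\omega(s)+g_\omega(s)\big).
\]
This bound tends to $0$ as $s\to-\infty$. Since $\Psi$ increases with $|y|$ and $\Psi_\pm(s)\to\infty$ as $s\to\infty$, the integrand of $\cM(E)$ vanishes for $s$ above a bound independent of $L$. The limit of $\cM(E)/L$ therefore follows from the table.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $K>2$. There are $\lambda$, $L$ and $E_*>1$ such that, with the choice \eqref{par}, the set $\{\Psi\le E_*+1\}$ is bounded and
\[
\cM(1)>0>\cM(E_*).
\]
Moreover, the point $y_+>0$ with $\Psi(y_+)=1$ satisfies $y_+>2$ and $N_2(y_+)>2K$.
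\end{lemma}

\begin{proof}
Let $\Psi_+(s_+)=1$. By \eqref{fg}, $s_+\to-\infty$ as $\lambda\to\infty$. The first integral in $\mathcal G(1)$ is positive and independent of $\lambda$, and the second is at most $g_\lambda(s_+)+f_0(s_+)\le2e^{s_+/2}$. Hence $\mathcal G(1)>0$ for large $\lambda$. By \eqref{fg} we also have $1=\Psi_+(s_+)\le4f_\lambda(s_+)$, so
\[
\big(1+\lambda g_\lambda(s_+)\big)^2\ge\lambda f_\lambda(s_+)\ge\lambda/4 .
\]
We fix $\lambda>16K^2$ with $\mathcal G(1)>0$.

As $s\to\infty$, $\Psi_\pm(s)$ is comparable to $e^{2s/3}$ and $g_1(s)$ is comparable to $e^{s/3}$. So the first integral in $\mathcal G(E)$ is $O(E)$ as $E\to\infty$. If $\Psi_+(s')=E/2$, the second integral is at least $(E/2)^{1/2}e^{s'/2}$, which is comparable to $E^{5/4}$. Thus $\mathcal G(E_*)<0$ for some $E_*>1$. It remains to take $L$ large in Lemma \ref{lem:lim}.
\end{proof}

\subsection{A trapping set}

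\begin{proposition}\label{prop:ode}
Let $K>2$. There exist volumes $V_i$, conductances $\gamma_{il}$, a number $\sigma\in(0,\frac14)$, a compact convex set $\cK\subset\R^6$ with nonempty interior, and a continuous function $T:\cK\to[2,\infty)$ with the following property. If $|\bar n-1|\le\sigma$ and $U(0)\in\cK$, then $n_i(0)>0$ for all $i$, $n_2(0)<\frac32$, and the solution of \eqref{ODE} satisfies, with $T=T(U(0))$,
\begin{equation}\label{trap}
U(T)\in\operatorname{int}\cK,\qquad\max_{[0,T]}n_2>2K,\qquad\max_{[0,T]}y>2.
\end{equation}
\end{proposition}

\begin{proof}
We take the parameters of Lemma \ref{lem:sign} and first study \eqref{slow}--\eqref{fast} for small $\eps$. Put
\[
\mathbf q:=(x_2,n_2,x_4,n_4),\qquad\mathbf q_0:=(X_2,N_2,X_4,N_4),\qquad\mathbf q_1:=(X_2^*,N_2^*,X_4^*,N_4^*),
\]
and define
\[
\cK:=\Big\{|y|\le\eps^{3/2},\quad\sqrt2\le v\le\sqrt{2E_*},\quad|\mathbf q-\mathbf q_0(0)-\eps v\mathbf q_1(0)|\le\eps^{3/2}\Big\}.
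\]
This set is compact and convex, and $n_2,n_3,n_4$ are $1+O(\eps)$ on it. For a solution starting in $\cK$, let
\[
\mathbf d:=\mathbf q-\mathbf q_0(y)-\eps v\mathbf q_1(y),\qquad H:=\tfrac12v^2+\Psi(y).
\]
As long as $H\le E_*+1$ and $|\mathbf d|\le\eps$, Taylor expansion and \eqref{lag} give
\[
\dot{\mathbf d}=\mathsf A(y)\mathbf d+O(\eps^2),
\]
where $\mathsf A(y)$ is the block diagonal matrix formed by the two linearizations in Lemma \ref{lem:eq}. Let $\mathsf Q(y)$ be the positive definite solution of $\mathsf A^\top\mathsf Q+\mathsf Q\mathsf A=-I$. Since $\dot y=O(\eps)$, differentiating $\mathbf d^\top\mathsf Q(y)\mathbf d$ shows that
\begin{equation}\label{d}
|\mathbf d(t)|\le C\eps^{3/2}e^{-t/C}+C\eps^2.
\end{equation}
In the slow time $\tau=\eps t$, \eqref{slow} therefore becomes
\begin{equation}\label{planar}
\begin{aligned}
y_\tau&=v-\eps\Gamma(y)+O(\eps^{3/2}),\\
v_\tau&=-\Psi'(y)-\eps v\,(J_2^*+J_4^*)(y)+O(\eps^{3/2}),
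\end{aligned}
\qquad\Gamma:=\sum_{i=2,4}\alpha_i\big(e^{y-X_i}-1\big).
\end{equation}

For $\eps=0$, the orbit through $(0,v(0))$ is periodic with energy $E:=\frac12v(0)^2\in[1,E_*]$, because $y\Psi'(y)>0$ for $y\ne0$. The periods of these orbits are bounded above and below. For small $\eps$, the restrictions on $H$ and $\mathbf d$ thus persist for more than one period, and $(y,v)$ stays within $O(\eps)$ of the unperturbed solution. It crosses $\{y=0\}$ transversally at a unique slow time $\eps T$ near the period. The time $T$ depends continuously on $U(0)$, and $T\ge\frac1{C\eps}\ge2$.

By \eqref{planar}, $H_\tau=-\eps\big((J_2^*+J_4^*)v^2+\Gamma\Psi'\big)+O(\eps^{3/2})$. Along the unperturbed orbit,
\[
\oint\Gamma\Psi'\,d\tau=-\oint\Gamma v_\tau\,d\tau=\oint\Gamma'v^2\,d\tau .
\]
In view of \eqref{D}, this gives
\[
\tfrac12v(T)^2=E-\eps\oint(D_2+D_4)v^2\,d\tau+O(\eps^{3/2})=E+2\sqrt2\,\eps\cM(E)+O(\eps^{3/2}).
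\]
Since $\cM$ is continuous and $\cM(1)>0>\cM(E_*)$, the right-hand side lies in $(1,E_*)$ for all $E\in[1,E_*]$ if $\eps$ is small. Also $y(T)=0$, and $|\mathbf d(T)|\le C\eps^2$ by \eqref{d}. Hence $U(T)\in\operatorname{int}\cK$. Each unperturbed orbit reaches $y_+$, so the other two inequalities in \eqref{trap} follow from Lemma \ref{lem:sign} and \eqref{d}.

We now fix $\eps$, $\cK$ and $T$. The conditions \eqref{trap} are strict and $\cK$ is compact. By continuous dependence, they remain true for \eqref{ODE} when $V_1$ is large and $|\bar n-1|$ is small, and then also $n_1(0)>0$.
\end{proof}

These objects are fixed from now on, and $T_*:=\max_\cK T$. Iterating \eqref{trap} shows that the solutions in Proposition \ref{prop:ode} are global. If $z_1(0)=0$, they are uniformly bounded on $[0,T_*]$.

\section{Fluid-free solutions in thin rings}\label{sec:thin}

\subsection{The domains}

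On a circle $\T=\R/\Xi\mathbb Z$ of suitable length, choose points $\xi_1,\dots,\xi_4$ in cyclic order such that the arc between neighbours $\xi_i$ and $\xi_l$ has length $1/\gamma_{il}$. Let $\chi_1,\dots,\chi_4\ge0$ be a smooth partition of unity with $\chi_i=1$ near $\xi_i$. For $j\in\mathbb N$, let $a_j^2$ be the convolution of $\sum V_i\delta_{\xi_i}$ with the heat kernel of $\T$ at time $1/j$. Then $a_j>0$ is real-analytic, and $a_j^2\,d\xi\rightharpoonup\sum V_i\delta_{\xi_i}$.

For an integer $k\ge1$ and small $h>0$, define
\[
S(\zeta):=\int_0^\zeta a_j,\qquad r:=\frac{kS(\Xi)}{2\pi},\qquad F(\zeta):=re^{iS(\zeta)/r},\qquad\Omega:=F\big(\{0<\operatorname{Im}\zeta<h\}\big).
\]
For small $h$, $a_j$ is holomorphic with $\operatorname{Re}a_j>0$ near the closed strip, so $S$ is injective there. Hence $F$ is conformal and injective modulo $k\Xi$, and $\Omega$ is a smooth annular domain. Since $F(\zeta+\Xi)=e^{2\pi i/k}F(\zeta)$, the domain is invariant under rotation by $2\pi/k$. We only consider functions with the same invariance, which \eqref{KS} preserves. For Theorem \ref{thm1} we take $k=1$, so that this is no restriction.

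Writing $\zeta=\xi+ih\eta$, we identify such functions with functions on $Q:=\T\times(0,1)$. Let $\rho:=|F'|^2$ and $d\mu:=\rho\,d\xi\,d\eta$. By conformal invariance,
\begin{equation}\label{conf}
\frac1{kh}\int_\Omega\psi=\int_Q\psi\,d\mu,\qquad
\frac1{kh}\int_\Omega\nabla\psi\cdot\nabla\tilde\psi=\int_Q\big(\psi_\xi\tilde\psi_\xi+h^{-2}\psi_\eta\tilde\psi_\eta\big)\,d\xi\,d\eta.
\end{equation}
Moreover $|\rho/a_j^2(\xi)-1|\le C_jh$, with $C_j$ independent of $k$. We denote by $\|\cdot\|_p$ the $L^p(\Omega)$ norm for the normalized measure $\frac{dx}{kh}$, and put
\[
\|\psi\|_H:=\|\psi\|_2+\|\nabla\psi\|_2,\qquad\hat\psi(\xi):=\int_0^1\psi\,d\eta,\qquad
V_i^j:=\int_Q\chi_i\,d\mu,\qquad\av\psi_i:=\frac1{V_i^j}\int_Q\chi_i\psi\,d\mu.
\]
We always assume $h\le h_j$, where $h_j\le\frac1j$ is chosen in the next lemma and satisfies $C_jh_j\le\frac1{2j}$. In particular, $V_i^j\to V_i$. In this section the constants $C$ do not depend on $j$, $h$ or $k$, and statements for large $j$ hold uniformly in $h\le h_j$ and $k$.

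\begin{lemma}\label{lem:ineq}
One can choose $h_j>0$ and $\delta_j\to0$ such that
\begin{gather}
\|\hat\psi\|_{C^{1/2}(\T)}+\|\psi\|_{W^{1,2}(Q)}+h^{-1}\|\psi_\eta\|_{L^2(Q)}\le C\|\psi\|_H,\label{i1}\\
\int_Q\chi_i|\psi-\hat\psi(\xi_i)|^2\,d\mu\le\delta_j^2\|\psi\|_H^2,\label{i2}\\
\|\psi\|_4^2\le C\|\psi\|_2\|\psi\|_H,\label{i3}\\
\|e^{t\Delta}\psi\|_\infty\le C(1+t^{-1/2})\|\psi\|_2\qquad(t>0).\label{i4}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{conf}, $\|\hat\psi'\|_{L^2(\T)}\le\|\nabla\psi\|_2$ and $\|\psi_\eta\|_{L^2(Q)}\le h\|\nabla\psi\|_2$. Since $\rho$ is comparable to a function of $\xi$, Jensen's inequality gives $\|\hat\psi\|_2\le C\|\psi\|_2$. As $\mu(Q)$ is bounded above and below, \eqref{i1} follows.

The function $\psi^\perp:=\psi-\hat\psi$ has zero mean in $\eta$. Using the one-dimensional interpolation inequality in each variable, we get
\begin{align*}
\|\psi^\perp\|_{L^4(Q)}^4&\le\int_\T\sup_\eta|\psi^\perp|^2\,d\xi\int_0^1\sup_\xi|\psi^\perp|^2\,d\eta\\
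&\le C\|\psi^\perp\|_{L^2(Q)}^2\|\psi_\eta\|_{L^2(Q)}\|\psi^\perp\|_{W^{1,2}(Q)}.
\end{align*}
Hence, with $C_j'$ depending only on $a_j$,
\[
\|\psi^\perp\|_4^4\le C_j'h\|\psi\|_2^2\|\psi\|_H^2\qquad\text{and}\qquad\|\psi^\perp\|_2^2\le C_j'h^2\|\psi\|_H^2.
\]
We require $C_j'h_j\le\frac1j$. Then \eqref{i3} follows from $\|\hat\psi\|_4^2\le\|\hat\psi\|_2\|\hat\psi\|_\infty$ and \eqref{i1}. Likewise, \eqref{i2} follows from \eqref{i1} and $\int_Q\chi_i\operatorname{dist}(\xi,\xi_i)\,d\mu\to0$.

Finally, \eqref{i3} and H\"older's inequality give the Nash inequality $\|\psi\|_2^2\le C\|\psi\|_1\|\psi\|_H$. It implies $\|e^{t\Delta}\psi\|_2\le C(1+t^{-1/2})\|\psi\|_1$ (\cite[Section 2.4]{Davies}), and \eqref{i4} follows by duality.
\end{proof}

\subsection{Uniform a priori estimates}

We abbreviate
\[
\cN(n,z):=\|n\|_2+\|z\|_\infty+\|\nabla z\|_2 .
\]
In this and the next subsection, $(n,z)$ is a fluid-free solution with $n\ge0$.

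\begin{lemma}\label{lem:cond}
Let $R,\Lambda>0$ and $[t_0,t_1)\subset[0,T_*]$, and suppose that $\int_{t_0}^{t_1}\|n\|_2^4\le\Lambda$. Then
\begin{equation}\label{comp}
c(t)\le e^{(t-t_0)\Delta}c(t_0)\quad\text{and}\quad z(t)\le e^{(t-t_0)\Delta}z(t_0)+C\Lambda^{1/4}\qquad\text{for }t\in[t_0,t_1).
\end{equation}
If in addition $\cN(n,z)(t_0)\le R$, then
\begin{equation}\label{en}
\sup_{[t_0,t_1)}\cN(n,z)+\int_{t_0}^{t_1}\big(\|c_t\|_2^2+\|w\|_H^2\big)\le C(R,\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
We have $c_t\le\Delta c$ and $z_t\le\Delta z+n$. So \eqref{comp} follows from the comparison principle, \eqref{i4} and H\"older's inequality in time. If $\cN(n,z)(t_0)\le R$, it bounds $\|z\|_\infty$, so that $c$ is bounded above and away from zero. Testing the equation for $c$ with $c_t$ gives
\[
\frac d{dt}\|\nabla c\|_2^2+\|c_t\|_2^2\le\|nc\|_2^2,
\]
which bounds $\sup\|\nabla z\|_2$ and $\int\|c_t\|_2^2$. Since $n=cw$ and $n_t=\nabla\cdot(c\nabla w)$, \eqref{i3} yields
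\begin{align*}
\frac d{dt}\int cw^2\,d\mu+2\int c|\nabla w|^2\,d\mu=-\int c_tw^2\,d\mu&\le C\|c_t\|_2\|w\|_2\|w\|_H\\
&\le\int c|\nabla w|^2\,d\mu+C\big(1+\|c_t\|_2^2\big)\int cw^2\,d\mu .
\end{align*}
Gronwall's lemma completes the proof.
\end{proof}

The hypothesis of Lemma \ref{lem:cond} follows from mass conservation, because $n$ is nearly constant in each chamber.

\begin{lemma}\label{lem:apriori}
There is $\Lambda>0$ such that the following holds for each $R>0$ and all large $j$. If $\bar n\le2$ and $\cN(n_0,z_0)\le R$, then the solution exists on $[0,T_*]$ and satisfies $\int_0^{T_*}\|n\|_2^4\le\Lambda$. Moreover,
\begin{equation}\label{flat}
\int_Q\chi_i\big|n-\hat c(\xi_i)\hat w(\xi_i)\big|^2\,d\mu\le C(R)\,\delta_j^2\|w\|_H^2\qquad\text{on }(0,T_*].
\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_iV_i^j\av n_i=\bar n\mu(Q)$ and $n\ge0$, there is a constant $M$ with $\sum_iV_i^j\av n_i^2\le M$ for large $j$. Put $\Lambda:=2M^2T_*+2$. Let $t_1\le\min\{T_*,T_{max}\}$ be maximal with $\int_0^{t_1}\|n\|_2^4\le\Lambda$, so that \eqref{en} holds on $[0,t_1)$. We write
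\[
n-\hat c(\xi_i)\hat w(\xi_i)=c\,\big(w-\hat w(\xi_i)\big)+\hat w(\xi_i)\big(c-\hat c(\xi_i)\big).
\]
Then \eqref{i1}, \eqref{i2} and \eqref{en} give \eqref{flat} on $(0,t_1)$. The constant $\av n_i$ is the best approximation of $n$ in $L^2(\chi_i\,d\mu)$. Therefore
\[
\|n\|_2^2=\sum_iV_i^j\av n_i^2+\sum_i\int_Q\chi_i|n-\av n_i|^2\,d\mu\le M+C(R)\delta_j^2\|w\|_H^2.
\]
As $\|n\|_2\le C(R)$, this implies
\[
\|n\|_2^4\le2M^2+2\big(\|n\|_2^2-M\big)_+^2\le2M^2+C(R)\delta_j^2\|w\|_H^2 .
\]
By \eqref{en}, $\int_0^{t_1}\|n\|_2^4\le\Lambda-1$ for large $j$. Thus $t_1=\min\{T_*,T_{max}\}$. Lemma \ref{lem:reg} and Lemma \ref{lem:loc} then show that $T_{max}>T_*$.
\end{proof}

\subsection{Convergence to the four-chamber system}

\begin{lemma}\label{lem:conv}
Consider a sequence of the above domains with $j\to\infty$, and solutions with $\bar n\le2$ and $\cN(n_0,z_0)\le R$ for which $\av{n_0}_i$ and $\av{z_0}_i$ converge. Then $(\av n_i,\av z_i)$ converges uniformly on $[0,T_*]$ to the solution $(n_i,z_i)$ of \eqref{ODE} with the limiting initial values. Also $\int_Q\chi_i|z-z_i|^2\,d\mu\to0$ uniformly on $[0,T_*]$.
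\end{lemma}

\begin{proof}
For $\psi\in C^\infty(\T)$, the equations and \eqref{conf} give
\begin{equation}\label{weak}
\begin{aligned}
\frac d{dt}\int_Qn\psi\,d\mu&=-\int_Qc\,w_\xi\psi'\,d\xi\,d\eta,\\
\frac d{dt}\int_Qc\psi\,d\mu&=-\int_\T\hat c_\xi\psi'\,d\xi-\int_Qnc\psi\,d\mu.
\end{aligned}
\end{equation}
By Lemma \ref{lem:apriori} and \eqref{en}, the time derivatives of $\av n_i$ and $\av z_i$ are bounded in $L^2(0,T_*)$. Along a subsequence these averages converge uniformly to functions $n_i$ and $z_i$. Put $c_i:=e^{-z_i}$. By \eqref{i2}, the integrals $\int\chi_i|z-z_i|^2\,d\mu$ and $\int\chi_i|c-c_i|^2\,d\mu$ tend to $0$ and $\hat c(\xi_i,\cdot)\to c_i$, all uniformly in $t$. By \eqref{flat}, $\hat w(\xi_i,\cdot)\to n_i/c_i$ in $L^2(0,T_*)$.

Integrating the equation for $c$ in $\eta$ gives $\hat c_{\xi\xi}=\int_0^1\rho\,(c_t+nc)\,d\eta$. If $I\subset\T$ is a compact arc containing no $\xi_i$, then
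\[
\|\hat c_{\xi\xi}\|_{L^1(I)}\le\mu\big(I\times(0,1)\big)^{1/2}\|c_t+nc\|_2\to0\qquad\text{in }L^2(0,T_*).
\]
Together with \eqref{i1}, this shows that $c\to c_\infty$ in $L^2(Q\times(0,T_*))$, where $c_\infty(\cdot,t)$ is the piecewise affine function of $\xi$ with values $c_i(t)$ at $\xi_i$. Along a further subsequence, $w\rightharpoonup w_\infty$ in $L^2(0,T_*;W^{1,2}(Q))$. The limit is independent of $\eta$ and satisfies $w_\infty(\xi_i,\cdot)=n_i/c_i$.

Since $\|n\|_2$ is bounded and $\|\psi-\sum_i\psi(\xi_i)\chi_i\|_2\to0$, we can pass to the limit in \eqref{weak}. In the sense of distributions in $t$,
\begin{equation}\label{weaklim}
\begin{aligned}
\frac d{dt}\sum_iV_in_i\psi(\xi_i)&=-\int_\T c_\infty\,\partial_\xi w_\infty\,\psi',\\
\frac d{dt}\sum_iV_ic_i\psi(\xi_i)&=-\int_\T\partial_\xi c_\infty\,\psi'-\sum_iV_in_ic_i\psi(\xi_i).
\end{aligned}
\end{equation}
Taking $\psi=\chi_i$ in the second identity gives $V_i\dot c_i=\sum_{l\sim i}\gamma_{il}(c_l-c_i)-V_in_ic_i$, which is the first line of \eqref{ODE}.

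Taking $\psi$ supported between neighbours $\xi_i$ and $\xi_l$ in the first identity shows that the flux $-c_\infty\partial_\xi w_\infty$ is constant on that arc. In the direction from $\xi_i$ to $\xi_l$ it therefore equals
\[
\frac{n_i/c_i-n_l/c_l}{\int_{\xi_i}^{\xi_l}c_\infty^{-1}\,|d\xi|}
=\gamma_{il}\Big(\frac{n_i}{c_i}-\frac{n_l}{c_l}\Big)c_iB(z_i-z_l)
=\gamma_{il}\big(n_iB(z_i-z_l)-n_lB(z_l-z_i)\big).
\]
The choice $\psi=\chi_i$ now gives the second line of \eqref{ODE}. Since solutions of \eqref{ODE} are unique, the whole sequence converges.
\end{proof}

\subsection{A set to which solutions return}

Let $\pi(n,z)\in\R^6$ be the vector \eqref{U} formed from the averages $\av n_i$ and $\av z_i$. The map $\pi$ is affine, so
\[
\cS:=\big\{(n,z)\in\cX\ \big|\ n\ge0,\ \ |\bar n-1|\le\sigma,\ \ \av z_1=0,\ \ \pi(n,z)\in\cK,\ \ \cN(n,z)\le R\big\}
\]
is closed and convex in $\cX$.

\begin{proposition}\label{prop:return}
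There are $R>1$ and $d_0>0$ such that the following holds for large $j$. For each $\bar n\in[1-\sigma,1+\sigma]$, the set $\cS$ contains a smooth pair with mean density $\bar n$, $n>0$, $\pi(n,z)\in\operatorname{int}\cK$ and $\cN(n,z)<R$. Every fluid-free solution starting in $\cS$ exists on $[0,T_*]$, satisfies \eqref{en} there, and with $T=T(\pi(n_0,z_0))$ we have
\begin{gather}
\operatorname{dist}\big(\pi(n,z)(T),\R^6\setminus\cK\big)\ge d_0,\qquad\cN\big(n,z-\av z_1\big)(T)\le R-1,\label{r1}\\
\max_{[0,T]}\av n_2\ge2K,\qquad\max_{[0,T]}\big(\av z_3-\av z_1\big)\ge2.\label{r2}
\end{gather}
\end{proposition}

\begin{proof}
The matrix $(\av{\chi_l}_i)_{i,l}$ tends to the identity. So suitable linear combinations of the $\chi_l$ provide the required smooth pairs, with $\cN$ bounded independently of $j$. By compactness, \eqref{trap} holds with a margin that is uniform in $U(0)\in\cK$ and $\bar n$. For any fixed $R$, Lemma \ref{lem:apriori} and an argument by contradiction based on Lemma \ref{lem:conv} then give \eqref{r2} and the first part of \eqref{r1} for large $j$.

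For the second part of \eqref{r1}, we show that $\cN(n,z)\le R_0$ on $[2,T_*]$ for large $j$, with $R_0$ independent of $R$. In what follows, no constant depends on $R$. The relevant solutions of \eqref{ODE} are uniformly bounded, so Lemma \ref{lem:conv} gives $\|z\|_2+\|c\|_2\le C$ on $[0,T_*]$ for large $j$. Also $\int_0^{T_*}\|n\|_2^4\le\Lambda$. From \eqref{comp} with $t_0=t-1$ and \eqref{i4} we obtain $\|z(t)\|_\infty\le C$ for $t\in[1,T_*]$. Testing the equation for $c$ with $c$ gives $2\int_1^2\|\nabla c\|_2^2\le\|c(1)\|_2^2\le C$. Hence $\cN(n,z)(t_0)\le C$ for some $t_0\in[1,2]$, and \eqref{en} provides $R_0$. It suffices to take $R\ge2R_0+1$, large enough also for the smooth pairs.
\end{proof}

\section{Persistent oscillations. Proofs of the theorems}\label{sec:proof}

We now fix $j$ as in Proposition \ref{prop:return}, together with some $h\le h_j$ and $k$. Constants may depend on $\Omega$ from here on. By Lemma \ref{lem:reg}, there is $R'$ such that
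\[
\|(n,z-\av z_1)(t)\|_\cX\le R'-1\qquad\text{for }t\in[2,T_*]
\]
for all fluid-free solutions starting in $\cS$. We take $R'$ larger than the $\cX$-norms of the smooth pairs in Proposition \ref{prop:return}, and let
\[
\cS':=\{(n,z)\in\cS\mid\|(n,z)\|_\cX\le R'\}.
\]
Fluid-free solutions starting in $\cS'$ are uniformly bounded in $\cX$ on $[0,T_*]$. This follows from Lemma \ref{lem:loc} for short times and from Lemma \ref{lem:reg} afterwards.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Take $k=1$ and $h$ so small that $2|\Omega|=2h\mu(Q)<m_0$.

\emph{Step 1: weak potentials.} Let $\delta>0$ be small, and assume first that $\|\nabla\phi\|_{L^\infty(\Omega)}\le\delta^2$. Put
\[
\mathcal C:=\cS'\times\{u\in D(A^{3/4})\mid\|A^{3/4}u\|_{L^2}\le\delta\}.
\]
For data in $\mathcal C$, let $(n,z,u)$ solve \eqref{mild}, and let $(\tilde n,\tilde z)$ be the fluid-free solution with the same $(n_0,z_0)$. As long as $t\le T_*$, $\|(n-\tilde n,z-\tilde z)\|_\cX\le1$ and $\|A^{3/4}u\|_{L^2}\le2\delta$, the estimates \eqref{semi} and the singular Gronwall lemma (\cite[Lemma 7.1.1]{Henry}) give
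\[
\|A^{3/4}u(t)\|_{L^2}\le e^{-\lambda_1t}\delta+C\delta^2,\qquad\|(n-\tilde n,z-\tilde z)(t)\|_\cX\le C\delta .
\]
For small $\delta$ these bounds thus hold on all of $[0,T_*]$. Since $T\ge2$, it follows from \eqref{r1} and the choice of $R'$ that, for $\delta$ small enough,
\[
\mathcal R(n_0,z_0,u_0):=\big(n,\ z-\av z_1,\ u\big)\big(T(\pi(n_0,z_0))\big)
\]
maps $\mathcal C$ into itself. The image points satisfy the conditions on $\pi$, $\cN$, the $\cX$-norm and $u$ strictly. By \eqref{r2} and $\bar n<\frac54$, we also have
\begin{equation}\label{lap}
\max_{[0,T]}\av n_2\ge K\bar n,\qquad\max_{[0,T]}\big(\av z_3-\av z_1\big)\ge1.
\end{equation}

\emph{Step 2: proof of (i).} Adding a constant to $z$ maps solutions to solutions. We can therefore iterate $\mathcal R$, and each step takes a time in $[2,T_*]$. So every solution starting in $\mathcal C$ is global and classical, with $n$ and $u$ bounded and $c>0$.

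Let $\varphi:=\chi_2/\int_\Omega\chi_2$, so that $\int_\Omega\varphi n=\av n_2$. At each return time we have $\av n_2<\frac32\le2\bar n$, and \eqref{lap} holds between any two consecutive return times. This proves \eqref{osc}; for its last part, note that $\av z_3-\av z_1\le C\|\nabla z\|_{L^\infty(\Omega)}$.

Let $\mathcal O$ consist of the data with $n_0>0$ and $c_0>0$ in $\bar\Omega$ for which $(n_0,z_0-\av{z_0}_1,u_0)$ satisfies all the inequalities defining $\mathcal C$ strictly, with $\pi(n_0,z_0)\in\operatorname{int}\cK$. This set is open. It is nonempty by Proposition \ref{prop:return}, and its elements have mass less than $m_0$.

\emph{Step 3: proof of (ii).} The set $\mathcal C\cap\{\bar n=1\}$ is nonempty, closed, bounded and convex. The map $\mathcal R$ sends it into itself, and is continuous and compact by Lemma \ref{lem:loc}. Schauder's theorem provides a fixed point. As an image under $\mathcal R$, it corresponds to data in $\mathcal O$. By uniqueness, its solution satisfies \eqref{per} with $\omega=\av{z(T)}_1/T$. Since $\int_\Omega c$ is strictly decreasing, $\omega>0$.

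\emph{Step 4: arbitrary potentials.} Given $\phi\in C^2(\R^2)$, choose $\varrho>0$ so small that $\phi_\varrho(x):=\phi(\varrho x)$ satisfies $\|\nabla\phi_\varrho\|_{L^\infty(\Omega)}\le\delta^2$. If $(n,c,u,P)$ solves \eqref{CF} in $\Omega$ with potential $\phi_\varrho$, then
\[
\big(\varrho^{-2}n,\ c,\ \varrho^{-1}u,\ \varrho^{-2}P\big)\big(x/\varrho,\ t/\varrho^2\big)
\]
solves \eqref{CF} in $\varrho\Omega$ with potential $\phi$. This rescaling preserves the mass and all the assertions, with $\varphi$ replaced by $\varrho^{-2}\varphi(\cdot/\varrho)$. So the theorem holds in $\varrho\Omega$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Keep $j$ fixed. For large $k$, put $h:=m/(k\int_\T a_j^2)\le h_j$. Then $|\Omega|=kh\mu(Q)\to m$ as $k\to\infty$, so we can fix $k$ such that $\bar n:=m/|\Omega|$ satisfies $|\bar n-1|\le\sigma$. By Proposition \ref{prop:return} and the choice of $R'$, the fluid-free return map
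\[
(n_0,z_0)\mapsto\big(n,z-\av z_1\big)\big(T(\pi(n_0,z_0))\big)
\]
sends the set of rotation invariant pairs in $\cS'$ with mean density $\bar n$ into itself. As in Step 3 above, it has a fixed point. The corresponding solution is positive, has mass $m$ and satisfies \eqref{per}. It satisfies \eqref{osc} by \eqref{r2} and the argument of Step 2.
\end{proof}

\end{document}
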